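\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Inf}{\operatorname{Inf}}

\title[The Fourier--Walsh spectrum of the M\"obius function]{A central limit theorem for the Fourier--Walsh spectrum of the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the Fourier--Walsh weight of the M\"obius function on $\{0,1,\dots,2^n-1\}\simeq\{0,1\}^n$ is shared among the levels. The limiting law is Gaussian, with mean $n/2$ and variance $n/4$. In particular, the levels up to $n_0$ carry vanishing weight exactly when $(n/2-n_0)/\sqrt n\to\infty$. The proof uses the recently established zero-free half-plane for Dirichlet $L$-functions.
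\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study, begun in \cite{B2} and \cite{B3}, of the distribution of the Fourier--Walsh coefficients of the M\"obius function. Let $N=2^n$, put $\mu(0)=0$, and write $x=\sum_{i<n}x_i2^i$ in binary. For $A\subset\{0,\dots,n-1\}$ set
\[
\widehat\mu(A)=\frac1N\sum_{0\le x<N}\mu(x)\prod_{i\in A}(1-2x_i).
\]
The total weight $\sum_A|\widehat\mu(A)|^2$ tends to $6/\pi^2$. We show that it is spread over the levels $|A|$ as it would be for random signs.

\begin{theorem}\label{main}
As $n\to\infty$, uniformly in $\lambda\in\R$,
\begin{equation}\label{clt}
\sum_{|A|\le\frac n2+\frac\lambda2\sqrt n}|\widehat\mu(A)|^2=\frac6{\pi^2}\int_{-\infty}^{\lambda}e^{-s^2/2}\frac{ds}{\sqrt{2\pi}}+o(1).
\end{equation}
Moreover, for every $j\ge1$ there is $c>0$ such that for all $\lambda\ge1$
\begin{equation}\label{tail}
\sum_{||A|-\frac n2|\ge\lambda\sqrt n}|\widehat\mu(A)|^2\ll_j\lambda^{-j}+n^{-c}.
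\end{equation}
\end{theorem}

The question of which levels can be discarded comes from G.~Kalai's problems on the computational complexity of $\mu$. Green \cite{Gr} estimated the coefficients of low order, and Bourgain \cite{B1} bounded all coefficients individually. In \cite{B2} Bourgain proved that $\sum_{|A|\le n_0}|\widehat\mu(A)|^2$ is smaller than any fixed power of $1/\log n$ for $n_0$ of size $n^{2/3}$, up to logarithms. In \cite{B3} he reached $n_0=c_0n$ for some constant $c_0>0$, with a bound $O_C(n^{-C})$; see also \cite[Theorem 2.2]{KKV}. By \eqref{tail}, the bound of \cite{B2} persists up to $n_0=\frac n2-\sqrt n(\log n)^\varepsilon$. By \eqref{clt}, we obtain the exact cutoff.

\begin{corollary}
One has $\sum_{|A|\le n_0}|\widehat\mu(A)|^2=o(1)$ if and only if $(\frac n2-n_0)/\sqrt n\to\infty$. Equivalently, this is the precise condition under which $\mu$ has correlation $o(1)$ with every $L^2$-normalized real polynomial of degree at most $n_0$ in the binary digits.
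\end{corollary}

The moments of $|A|$ are governed by correlations between $\mu(x)$ and $\mu(x+h)$, with $h$ as large as $N$ and with some digits of $x$ prescribed. To see the scale $\sqrt n$, one has to save an arbitrary power of $n$ in them. Proposition~\ref{corr} does this after a set of density $n^{-c}$ has been removed.

The method descends from the work on divisibility graphs of Tao \cite{T}, Helfgott--Radziwi\l\l\ \cite{HR} and Pilatte \cite{P}, which led to the two-point Chowla theorem \cite{O2}. We borrow two devices from OpenAI's work on shifted primes \cite{O3}, \cite{O4}. One is to attach a long symmetrized list of prime divisors to each vertex. The other is to subtract comparison operators in which some of these primes are resampled.

The closest result is due to Lichtman \cite{L}, building on L\"u--Wang--Wu \cite{LWW}. It saves any power of the logarithm for typical integers, when the shift is fixed and there is no twist. The uniqueness of a divisor that drives Lemma~\ref{hits}(c) has its counterpart there, and the possibility of treating large shifts with a zero-free half-plane is mentioned in \cite{LWW}. We need all shifts and all additive twists at once, and we give a complete proof. In it, the enumeration of paths is replaced by an inequality for influences.

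Our one deep input is the quasi-Riemann hypothesis, proved in the 2026 preprint \cite{O1}. It enters only through \eqref{primes} and \eqref{BH}.

Finally, we obtain no rate in \eqref{clt} and no asymptotic for a single level. In the range $n_0\le c_0n$, the bound of \cite{B3} remains smaller than \eqref{tail}.

\section{Preliminaries}

Fix an integer $\ell\ge1$. Constants may depend on $\ell$, and $n$ is large. We write $e(x)=e^{2\pi ix}$.

Let $Y_1=n^{1/1000}$ and $Y_2=n^{1/20}$. For $Y\in\{Y_1,Y_2\}$ and $1\le i\le2\ell$, let $\cP_i(Y)$ consist of the primes in the intervals $(2^r,2^{r+1}]$ with $r\in\Z$ and
\[
Y^{1+\frac{2i-2}{4\ell}}\le r<Y^{1+\frac{2i-1}{4\ell}}.
\]
These $4\ell$ sets are disjoint, and $\cP_i(Y)\subset(2^Y,2^{Y^2}]$. In the manner of \cite{MR}, put $f(x)=\mu(x)$ if $x$ has a prime factor in each of the $4\ell$ sets, and $f(x)=0$ otherwise. The upper bound sieve gives
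\begin{equation}\label{close}
\frac1N\sum_{x<N}|f(x)-\mu(x)|^2\ll n^{-1/(4000\ell)}.
\end{equation}

\begin{proposition}\label{corr}
Let $0<|h|<N$ and $\theta\in\R$, and let $J$ be an interval with $J,\,J+h\subset[0,N)$. Then, uniformly in $h,\theta,J$,
\[
\sum_{x\in J}f(x)f(x+h)e(\theta x)\ll N\,n^{1-\ell/8000}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ be a set of digit positions with $1\le|I|\le j$, and let $x^I$ be $x$ with these digits flipped. Prescribing $(x_i)_{i\in I}$ fixes $h=x^I-x\ne0$. The indicator of a prescribed digit is a combination of additive characters whose coefficients have absolute sum $O(n)$. Hence
\[
\sum_A|\widehat f(A)|^2(-1)^{|A\cap I|}=\frac1N\sum_{x<N}f(x)f(x^I)\ll n^{j+1-\ell/8000}.
\]
Now expand $(n-2|A|)^j=\big(\sum_i(-1)^{1_A(i)}\big)^j$. For $\ell\ge8000(2j+2)$ we get
\begin{equation}\label{moments}
\sum_A|\widehat f(A)|^2\Big(\frac{n-2|A|}{\sqrt n}\Big)^j=m_j(n)\sum_A|\widehat f(A)|^2+O(1/n),
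\end{equation}
where $m_j(n)$ is the $j$-th moment of the normalized sum of $n$ independent signs.

Chebyshev's inequality (with $j$ even) and \eqref{close} give \eqref{tail}. Next let $\ell\to\infty$ sufficiently slowly with $n$. Then all the moments \eqref{moments} tend to $6/\pi^2$ times the Gaussian ones, while $\sum_A\big||\widehat f(A)|^2-|\widehat\mu(A)|^2\big|\to0$ by \eqref{close}. The method of moments gives \eqref{clt}. The convergence is uniform because the limit is continuous.
\end{proof}

We collect the arithmetic facts needed for Proposition~\ref{corr}. The theorem of \cite{O1} states that \emph{no Dirichlet $L$-function vanishes in $\Re s>7/8$}. By Perron's formula, it follows that for $\chi$ modulo $Q\le N^2$, $|\nu|\le N^{10}$ and $2\le P\le N$,
\begin{equation}\label{primes}
\sum_{P<p\le2P}\chi(p)p^{-1+i\nu}=1_{\chi=\chi_0}\int_P^{2P}\rho^{-1+i\nu}\frac{d\rho}{\log\rho}+O(n^2P^{-1/9}).
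\end{equation}
Baker and Harman \cite{BH} showed that if no Dirichlet $L$-function vanishes in $\Re s>a$, where $3/5\le a<1$, then $\sum_{m\le x}\mu(m)e(m\xi)\ll x^{(1+a)/2+\varepsilon}$ uniformly in $\xi$. Thus
\begin{equation}\label{BH}
\sum_{m\le x}\mu(m)e(m\xi)\ll x^{19/20}.
\end{equation}

\begin{lemma}\label{expsum}
Let $|\alpha(m)|\le1$, where $\alpha(m)$ depends only on which primes $p\le 2^{Y_2^2}$ divide $m$. Then for $x\le N$ and all $\xi$,
\[
\sum_{m\le x}\mu(m)\alpha(m)e(m\xi)\ll N\exp(-n^{2/3}).
\]
\end{lemma}

\begin{proof}
Write $\mu\alpha=\beta*\mu$ with $\beta=(\mu\alpha)*1$. Then $\beta$ is bounded by the divisor function $\tau$ and is supported on $2^{n^{1/10}}$-smooth integers. The terms $\beta(d)$ with $d\le\sqrt N$ contribute $O(nN^{39/40})$, by \eqref{BH}. The others contribute at most $N\sum_{d>\sqrt N}|\beta(d)|/d\ll Nn^{O(1)}\exp(-n^{9/10}/2)$, by Rankin's trick.
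\end{proof}

We also use Vinogradov's bilinear estimate (see \cite[Chapter 13]{IK}). If $(a,q)=1$ and $|\zeta-a/q|\le q^{-2}$, then
\begin{equation}\label{vin}
\Big|\sum_{m\le P}\sum_{b\le P'}\alpha_m\beta_be(\zeta mb)\Big|^2\ll\|\alpha\|_2^2\|\beta\|_2^2\,PP'\Big(\frac1q+\frac1P+\frac1{P'}+\frac q{PP'}\Big)\log2q .
\end{equation}

\section{A Dilation Operator}

Fix $h,\theta,J$. We work with one value of $Y$, chosen according to $\theta$, and put
\[
K=\lfloor Y^{1/4}\rfloor,\qquad X=2^{Y/50},\qquad D=2^{Y^3},\qquad \eta=Y^4K^{-\ell/2}.
\]

\smallskip\noindent{\bf Case I.} There is $q\le2^{Y_1^{11}}$ with $\|q\theta\|\le2^{Y_1^{11}}/N$. Take $Y=Y_2$. Then
\begin{equation}\label{caseI}
\theta=\frac{a_0}q+\beta,\qquad q\le2^K,\qquad|\beta|\le2^K/N .
\end{equation}

\noindent{\bf Case II.} There is no such $q$. Take $Y=Y_1$. Then
\begin{equation}\label{caseII}
\|q\theta\|>2^{Y^{11}}/N\quad\text{for all }1\le q\le2^{Y^{11}}.
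\end{equation}

A quantity is \emph{negligible} if it is $O(2^{-cY})$ for some $c>0$. We write $z\approx z'$ if $\|z-z'\|$ is negligible. Multiplication by $n^{O(K)}$ preserves negligibility.

Let $\cP_i$ be $\cP_i(Y)$ with the divisors of $h$ removed. We call $i$ a \emph{type}; it is \emph{lower} if $i\le\ell$ and \emph{upper} otherwise. Every upper prime exceeds every product of $\ell$ lower primes. A \emph{block} $\cQ$ is the part of some $\cP_i$ in one of its dyadic intervals $(P,2P]$. There are at most $Y^2$ blocks, and
\[
Y^{-2}\ll L_\cQ:=\sum_{p\in\cQ}\frac1p\le1,\qquad 2\le L_i:=\sum_{p\in\cP_i}\frac1p\ll\log n .
\]

A \emph{shape} $\Sigma$ is a finite set of \emph{slots}, each having a type. A $\Sigma$-\emph{list} $t=(p_s)_{s\in\Sigma}$ places a prime of the right type in each slot. We write $t$ also for the product of the entries. Let $\ell^2(\Sigma)$ be the $\ell^2$ space of the pairs $(y,t)$ for which $y\in\Z$, the entries of $t$ are distinct, and $t\mid y$.

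The shape $\Sigma_0$ has $K$ slots of each type. The shape $\Sigma_-$ has in addition one \emph{extra} slot of each lower type, and $\Sigma_+$ has one extra slot of each upper type.

Forgetting a slot $s$ defines an operator $\partial_s$:
\[
\partial_sv(y,t)=\sum_{p\mid y,\ p\nmid t}v(y,tp),\qquad \partial_s^*w(y,tp)=w(y,t),
\]
where $p$ is the entry in slot $s$. Let $S$ average over the permutations of slots of equal type. Let $\kappa_-$ be multiplication by the Ramar\'e weight
\[
\kappa_-(y,t)=\prod_{i\le\ell}\big(1+\#\{p\in\cP_i:\ p\mid y,\ p\nmid t\}\big)^{-1},
\]
and define $\kappa_+$ in the same way with the upper types. Put
\[
B_\pm=\Big(\prod_{s\text{ extra}}\partial_s\Big)\kappa_\pm S:\ \ell^2(\Sigma_\pm)\to\ell^2(\Sigma_0).
\]
Thus $B_\pm v(y,d)$ is the mean of $Sv(y,da)$ over the possible fillings $a$ of the extra slots. Empty means are $0$. By Cauchy--Schwarz,
\begin{equation}\label{contr}
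\Big\|\Big(\prod_{s\in I}\partial_s\Big)\kappa_\pm\Big\|\le1\quad\text{for every set $I$ of extra slots.}
\end{equation}

Let $W_0$ be the trapezoid function on $J$ that vanishes within $N2^{-K/2}$ of the endpoints and equals $1$ at distance at least $2N2^{-K/2}$ from them. Put $W(x/N)=W_0(x)\sqrt{x(x+h)}/N$. Then $0\le W\le1$, $W$ is supported in $[0,1]$, and its Lipschitz constant is at most $2^K$. Define a contraction $T$ of $\ell^2(\Sigma_0)$ by
\[
Tw(y+hd,d)=W\Big(\frac y{Nd}\Big)e\Big(\frac{\theta y}d\Big)w(y,d).
\]

Next we choose test vectors. Let $F_-(m)=(-1)^\ell\mu(m)$ if $N/D<m\le N$ and $m$ has a prime factor in each of the $3\ell$ sets of \S1 other than $\cP_1(Y),\dots,\cP_\ell(Y)$. Otherwise let $F_-(m)=0$. Define $F_+$ likewise, omitting the upper sets instead. Put
\[
v_\pm(y,t)=y^{-1/2}F_\pm(y/t)\quad(y>0),\qquad Z=\sum_d\frac1d,
\]
with $v_\pm=0$ for $y\le0$, and with $d$ running over the $\Sigma_0$-lists with distinct entries. Then
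\begin{equation}\label{norms}
1\le Z\le n^{O(K)},\qquad\|v_\pm\|^2\ll Y^4Z .
\end{equation}

Let $g_-(x)$ be the mean of $F_-(x/a)$ over the divisors $a=p_1\cdots p_\ell$ of $x$ with $p_i\in\cP_i$. Define $g_+$ likewise. Then
\begin{equation}\label{Bv}
B_\pm v_\pm(dx,d)=(dx)^{-1/2}g_\pm(x)\quad\text{if }(x,d)=1 .
\end{equation}
For every $x$, both sides are at most $(dx)^{-1/2}$ in size and vanish unless $N/D\le x\le ND$. For $N2^{-K}\le x\le N$ we have $g_\pm(x)=f(x)$, unless some $p\in\bigcup_i\cP_i(Y)$ satisfies $p^2\mid x$ or $p\mid(x,h)$. These exceptions have negligible density, and so do the integers not coprime to a given $d$. Therefore
\begin{equation}\label{form}
\langle TB_-v_-,B_+v_+\rangle=\frac ZN\sum_{x\in J}f(x)f(x+h)e(\theta x)+O(Z2^{-K/2}).
\end{equation}

The operator $B_+^*TB_-$ is not small, as the choice $F_\pm=1$ shows. We therefore insert a filter that removes the major arcs. For a block $\cQ\subset(P,2P]$ let $U=\lceil P/X^2\rceil\ge X^{48}$ and
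\[
\phi_\cQ(\xi)=\sum_{q\le X}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\frac1U\sum_{0\le j<U}e\Big(j\Big(\xi-\frac aq\Big)\Big)\Big|^2=\sum_{|j|<U}c_je(j\xi).
\]
The $c_j$ are real and even in $j$, and $|c_j|\le X^2/U$. Let $\delta(\xi)$ be the distance from $\xi$ to the fractions with denominator at most $X$. Since these are $X^{-2}$-separated, $0\le\phi_\cQ\le2$ and
\begin{equation}\label{phi}
\phi_\cQ(\xi)=\begin{cases}1+O(X^{-2})&\text{if }\delta(\xi)\le X/P,\\ O(X^{-2})&\text{if }\delta(\xi)\ge X^4/P.\end{cases}
\end{equation}
Put $C_\cQ z(y,t)=\sum_jc_jz(y+jht,t)$, so that $\|C_\cQ\|\le2$. For an upper slot $s\in\Sigma_0$, let $1_\cQ$ restrict to $p_s\in\cQ$. Define
\[
R_s=\sum_\cQ L_\cQ^{-1}\,1_\cQ\,\partial_s^*\,C_\cQ\,\partial_s\,1_\cQ,\qquad \cF=\prod_{s\text{ upper}}(1-R_s),\qquad M=B_+^*\,\cF\,T\,B_- .
\]
Each $R_s$ is self-adjoint, and the $K\ell$ factors of $\cF$ are taken in a fixed order. The matrices of $\partial_s$, $\kappa_\pm$, $S$, $T$, $C_\cQ$ and $R_s$ have absolute row and column sums $2^{O(Y^2)}$.

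\begin{lemma}\label{major}
$\cF^*B_+v_+\approx B_+v_+$.
\end{lemma}

\begin{lemma}\label{minor}
$\|Mv_-\|\ll\eta\,Y^2Z^{1/2}$.
\end{lemma}

Together with \eqref{norms} and \eqref{form}, these lemmas bound the sum in Proposition~\ref{corr} by $O(NY^8K^{-\ell/2})=O(Nn^{1-\ell/8000})$. It remains to prove them.

\section{Major Arcs Contribution}

We prove Lemma~\ref{major}. Put $w=B_+v_+$. The vector $w-\cF^*w$ is a sum of $K\ell$ terms, each obtained by applying factors $1-R_{s'}$ to some $R_sw$.

Every vector $z$ that occurs in this process is supported in $|y|\le N^2$ and has $\|z\|_\infty\le N^{-1/3}$. A nonzero $y$ in this range has at most $n$ prime factors exceeding $2^Y$, and there are at most $D$ pairs $(0,t)$. Hence $\partial_s$ and $\partial_s^*$ map such a $z$ to a vector of norm at most $n^{1/2}\|z\|+N^{-1/4}$. The total amplification is thus $n^{O(K)}$, and it suffices to show that
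\begin{equation}\label{goal3}
C_\cQ\,\partial_s1_\cQ w\approx0\quad\text{for each $s$ and }\cQ .
\end{equation}

Put $g(x)=x^{-1/2}g_+(x)$ and $G(x)=\sum_{p\in\cQ,\,p\mid x}p^{-1/2}g(x/p)$. Then $\|g\|_2^2\ll n$ and $\|G\|_2^2\ll n^2$. Fix $t$. By \eqref{Bv}, the function $x\mapsto t^{1/2}\,\partial_s1_\cQ w(tx,t)$ differs from $G$ only in the terms with $p\mid t$ or $(x/p,tp)>1$. These have negligible $\ell^2$ norm. Since $\sum_t1/t\le n^{O(K)}$, we must show that
\[
\int_0^1\phi_\cQ(h\xi)^2|\widehat G(\xi)|^2d\xi,\qquad\text{where }\ \widehat G(\xi)=\sum_xG(x)e(x\xi)=\sum_{p\in\cQ}p^{-1/2}\,\widehat g(p\xi),
\]
is negligible. By \eqref{phi} it is enough to prove, for each $q\le X$, that
\begin{equation}\label{arcs}
\sum_{r\bmod Q}\int_{|\beta|\le\beta_0}\Big|\widehat G\Big(\frac rQ+\beta\Big)\Big|^2d\beta\ll X^{-2},\qquad Q=q|h|,\quad\beta_0=\frac{X^4}{P|h|}.
\end{equation}

Let $\psi$ be a smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
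\[
H(r,\beta)=\widehat g(r/Q+\beta)\,\psi\big(\beta/(2P\beta_0)\big).
\]
In $L^2(\Z/Q\Z\times\R)$ we have $\|H\|^2\ll(QP\beta_0+1)\|g\|_2^2\ll nX^5$. For $|\beta|\le\beta_0$,
\begin{equation}\label{dil}
\widehat G(r/Q+\beta)=\sum_{p\in\cQ}\frac1p\;p^{1/2}H(pr,p\beta).
\end{equation}

The group $(\Z/Q\Z)^*\times\R_+$ acts unitarily by $H\mapsto\rho^{1/2}H(ur,\rho\beta)$. Decompose $H$ according to the characters $\chi(u)\rho^{i\nu}$. The operator on the right of \eqref{dil} then becomes multiplication by the sum in \eqref{primes}. The part of $H$ with $|\nu|>N^{10}$ has norm at most $N^{-10}\|(\beta\partial_\beta+\frac12)H\|\ll N^{-8}$. Hence, with an error whose squared norm is $O(n^5X^5P^{-2/9})=O(X^{-2})$, we may replace \eqref{dil} by
\[
H_0(r,\beta)=\int_P^{2P}\EE_{u\in(\Z/Q\Z)^*}\,\widehat g\Big(\frac{ur}Q+\rho\beta\Big)\frac{d\rho}{\rho^{1/2}\log\rho}.
\]

We bound $H_0$ in two ways. In $\widehat g$ write $x=am$, as in the definition of $g_+$. For each of the at most $D$ values of $a$, apply Lemma~\ref{expsum} and partial summation to the sum over $m$. This gives
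\[
H_0(r,\beta)\ll D^{O(1)}N^{1/2}\exp(-n^{2/3}).
\]
Next let $Q'=Q/(r,Q)$. The bound for Ramanujan sums gives $|\EE_ue(urx/Q)|\le(x,Q')/\varphi(Q')$. Integrating by parts in $\rho$ and summing over $N/D\le x\le ND$, we get
\[
H_0(r,\beta)\ll D^{O(1)}N^{1/2}\,\frac{\tau(Q')}{\varphi(Q')}\,\frac1{1+N|\beta|}.
\]
Use the first bound to the power $1/5$ and the second to the power $9/5$. Then
\[
\sum_r\int|H_0|^2d\beta\ll D^{O(1)}\exp(-n^{2/3}/5)\sum_{Q'\mid Q}\frac{\tau(Q')^2}{\varphi(Q')^{4/5}} .
\]
The last sum is $\exp(O(n^{1/5}))$, because $Q$ has $O(n)$ prime factors. Also $D\le2^{n^{3/20}}$. This proves \eqref{arcs}, and with it Lemma~\ref{major}.

\section{Minor Arcs Analysis (I)}

We reduce Lemma~\ref{minor} to an estimate in a model with independent residues.

Let $k=\lfloor Y^3\rfloor$ and $\cA=(M^*M)^k$. Denote the diagonal entries of $\cA$ by $\cA(y,t)\ge0$, with $\cA(y,t)=0$ if $t\nmid y$. We shall prove that for every $t$
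\begin{equation}\label{diag}
\frac1{ND}\sum_{0<y\le ND}\cA(y,t)\ll\eta^{2k}.
\end{equation}

This implies Lemma~\ref{minor}. Indeed, there are at most $D$ lists, and $\cA$ connects $y$ only to points $y+hu$ with $|u|\le D$. So each row has $O(D^2)$ nonzero entries. Since $\cA$ is positive semidefinite,
\[
\langle\cA v_-,v_-\rangle\ll D^2\sum_{y,t}|v_-(y,t)|^2\cA(y,t)\ll D^5\eta^{2k},
\]
where we used that $|v_-|^2\le D/N$ and that $v_-$ is supported in $0<y\le ND$. Now apply $\|Mv_-\|^{2k}\le\|v_-\|^{2k-2}\langle\cA v_-,v_-\rangle$ and \eqref{norms}. Note for later use that $2^{-Y^4}\le\eta^{j}$ for all $j\le2k$.

Fix $y_0$ and use the coordinate $u$ on the progression $y=y_0+hu$. The condition $p\mid y$ becomes $u\equiv\omega_p\pmod p$, where $\omega_p=-y_0h^{-1}\bmod p$. The operator $T$ sends $(u,d)$ to $(u+d,d)$ with some weight $\Gamma(u,d)$. Thus $\cA(y_0,t)=\cA_t(\omega,\Gamma)$, and the right side makes sense for any residues $\omega=(\omega_p)$ and any function $\Gamma$ with $|\Gamma|\le1$.

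Expand $\cA_t$ over closed paths, which have $O(kK)=O(Y^{13/4})$ steps. In the factors $\kappa_\pm$ write $(1+j)^{-1}=\int_0^1z^jdz$. We obtain a combination of terms
\begin{equation}\label{term}
\big(\text{a product of $2k$ values of $\Gamma$ or }\overline\Gamma\big)\cdot\prod_p\pi_p(\omega_p),\qquad0\le\pi_p\le1 .
\end{equation}
The coefficients do not depend on $\omega$ or $\Gamma$ and have total mass at most $2^{Y^6}$. At most $Y^4$ primes occur in the lists along a path. For every other prime, $\epsilon_p=1-\pi_p$ is supported on at most $Y^4$ residues.

Let $r=\lfloor Y^7\rfloor$, and let $\sigma_j$ be the elementary symmetric functions of these $\epsilon_p$. By Bonferroni's inequalities,
\[
\Big|\prod(1-\epsilon_p)-\sum_{j<r}(-1)^j\sigma_j\Big|\le\sigma_r .
\]
For independent uniform $\omega_p$ we have $\EE\sigma_r\le(Y^4\sum_iL_i)^r/r!\le2^{-r}$. Both $\sigma_r$ and the resulting truncation of $\prod_p\pi_p$ are combinations, of mass at most $2^{Y^{10}}$, of indicators of classes $y_0\bmod Q$. Here $Q\le2^{Y^{10}}$, and $Q$ is composed of primes from the $\cP_i$.

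Split $(0,ND]$ into intervals of length $\asymp N2^{-Y^8}$. In Case I split these further into classes modulo $q$. Let $y_0$ range over one of the resulting progressions, and let $y^*$ be a fixed element of it.

In Case I we may take
\begin{equation}\label{GI}
\Gamma(u,d)=W\Big(\frac y{Nd}\Big)\,e\Big(\frac{\beta y}d\Big)\,e\Big(\frac{a_0y\overline d}q\Big),\qquad y=y^*+hu,
\end{equation}
where $d\overline d\equiv1\pmod q$. Replacing $y_0$ by $y^*$ has changed $\Gamma$ by $O(2^{K-Y^8})$. Since $(Q,q)=1$ and $Y^{11}\le n^{11/20}$, the classes modulo $Q$ are equidistributed in the progression, with error $O(N^{-1/2})$.

In Case II we replace $y_0$ by $y^*$ inside $W$ only. Then the weight is $\Gamma_0(u,d)e(\theta y_0/d)$, with $\Gamma_0$ independent of $y_0$. A term \eqref{term} carries the phase $e(\theta y_0\xi)$, where $\xi=\sum_{i\le2k}\pm1/d_i$. If $\xi\ne0$, then $\xi=a'/b'$ with $|a'|,b'\le2^{Y^6}$. By \eqref{caseII}, the sum of this phase over a class modulo $Q$ in our interval is
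\[
\ll\|\theta\xi Q\|^{-1}\le b'\|\theta a'Q\|^{-1}\le N2^{Y^6-Y^{11}} .
\]
So only the terms with $\xi=0$ survive. The same happens if we take
\begin{equation}\label{GII}
\Gamma(u,d)=\Gamma_0(u,d)\,e(\vartheta/d),
\end{equation}
where $\vartheta$ is a real variable, independent of $\omega$ and uniform modulo a common multiple of all $\Sigma_0$-lists.

In both cases, the mean of $\cA(y_0,t)$ over the progression is $\EE\cA_t+O(2^{-Y^7/2})$. The expectation is over independent uniform $\omega_p$, and over $\vartheta$ in Case II. Thus \eqref{diag} follows from
\begin{equation}\label{model}
\EE\cA_t\le\eta^{2k}.
\end{equation}

\section{Minor Arcs Analysis (II)}

We prove \eqref{model}. For a shape $\Sigma$, let $\cH(\Sigma)$ be the space of random functions $z(u,t)$, where $u\in\Z$ and $t$ is \emph{any} $\Sigma$-list, with norm
\[
\|z\|^2=\sum_{u,t}\frac1t\,\EE|z(u,t)|^2 .
\]
Call $z$ \emph{proper} if $z(u,t)$ vanishes when $t$ has a repeated entry and does not depend on $\omega_p$ for $p\mid t$. The map $z\mapsto z(u,t)\prod_{p\mid t}1_{\omega_p\equiv u}$ identifies the proper vectors isometrically with the random vectors on which our operators act. So these operators act on proper vectors, \eqref{contr} remains true, and
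\begin{gather*}
\partial_sz(u,t)=\sum_p1_{\omega_p\equiv u}\,z(u,tp),\qquad\partial_s^*z(u,tp)=1_{p\nmid t}\,z(u,t)\big|_{\omega_p=u},\\
Tz(u+d,d)=\Gamma(u,d)z(u,d),\qquad C_\cQ z(u,t)=\sum_jc_jz(u+jt,t).
\end{gather*}
The last two formulas define $T$ and $C_\cQ$ on all of $\cH$.

We introduce some operators that do not involve $\omega$. With $p$ the entry in slot $s$, put
\[
\partial^0_sz(u,t)=\sum_p\frac1p\,z(u,tp),\qquad\Phi_sz(u,tp)=\sum_jc_j\,z(u+jt,tp),
\]
where the $c_j$ are those of the block of $p$. Let $E_s$ average over $p_s$ within its block, with weights proportional to $1/p_s$. The $E_s$ are commuting orthogonal projections. The operator $\Phi_s$ commutes with $E_s$, and $0\le\Phi_s\le2$. Put
\[
\partial_s^1=\partial_s-\partial_s^0,\qquad R_s^0=E_s\Phi_s,\qquad\cF^0=\prod_{s\text{ upper}}(1-R_s^0).
\]
Then $\|1-R_s^0\|\le1$. For a slot of type $i$, the operator $\partial_s^0$ preserves properness and has norm at most $L_i^{1/2}$.

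Let $V_0$ be the indicator of the point $(0,t)$, and let $V_1=MV_0$, $V_2=M^*V_1$, and so on. Then $\EE\cA_t=\|V_k\|^2$ and $\|V_0\|\le1$. We claim that
\begin{equation}\label{key}
|\langle Mv,v'\rangle|\le\eta
\end{equation}
whenever $v\in\cH(\Sigma_-)$ and $v'\in\cH(\Sigma_+)$ have norm at most $1$ and each has the form $cV_j$ with $j\le k$, $|c|\le2^{Y^4}$.

This gives $\|V_j\|\le\eta^j$ by induction, and hence \eqref{model}. For if the bound held for $j$ and failed for $j+1$, the vectors $V_j/\eta^j$ and $V_{j+1}/\|V_{j+1}\|$ would contradict \eqref{key}. From now on, $v$ and $v'$ are as in \eqref{key}.

\subsection*{Influences}
Let $\Delta_p$ be the identity minus the expectation in $\omega_p$, and let $\Inf(z)=\sum_p\|\Delta_pz\|^2$.

An \emph{atom} is a vector supported at one point $(u,t)$, with value $e(\vartheta\xi)\prod_p\pi_p(\omega_p)$ there, subject to two conditions. Each $\pi_p$ is bounded by $1$ and is constant outside at most $Y^4$ residues. The denominator of the rational $\xi$ has at most $Y^4$ prime factors, and $\xi=0$ in Case I. A vector is \emph{simple} if it is a combination (sum or integral) of atoms with total mass at most $2^{Y^6}$.

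Each of $\partial_s,\partial_s^*,\partial_s^0,\kappa_\pm,S,T,T^*,C_\cQ,1_\cQ,E_s,\Phi_s$ multiplies the mass by at most $2^{O(Y^2)}$. It adds at most one exceptional residue for each prime, and $O(K)$ primes to the denominator of $\xi$. Every vector below arises from $V_0$ through $O(kK)$ such operations and a scaling by at most $2^{Y^4}$. Hence all of them are simple.

\begin{lemma}\label{inf}
If $z$ is simple, then $\Inf(z)\le Y^7\|z\|^2+2^{-Y^6}$.
\end{lemma}

\begin{proof}
Let $z=\sum_Iz_I$ be the Efron--Stein decomposition in the variables $\omega_p$, so that $\Inf(z)=\sum_I|I|\,\|z_I\|^2$. For an atom,
\[
\sum_I2^{|I|}\|z_I\|^2\le\prod_p(1+\operatorname{Var}\pi_p)\le\exp\Big(4Y^4\sum_iL_i\Big)\le2^{Y^5}.
\]
By the triangle inequality, the same sum is at most $2^{3Y^6}$ for a simple vector. So the sets with $|I|>Y^7$ contribute less than $2^{-Y^6}$ to $\Inf(z)$.
\end{proof}

For a type $i$ define
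\[
\cN_i(z)^2=\sum_{u,t}\frac1t\sum_{p\in\cP_i,\ p\nmid t}\EE\,1_{\omega_p\equiv u}\,|\Delta_pz(u,t)|^2\ \le\ \Inf(z).
\]
Let $s$ have type $i$ and let $w$ be proper. Since $w(u,tp)$ does not depend on $\omega_p$, we have for any $z$
\[
\langle\partial_s^1w,z\rangle=\sum_{u,t}\frac1t\sum_{p\nmid t}\EE\,1_{\omega_p\equiv u}\,w(u,tp)\,\overline{\Delta_pz(u,t)} .
\]
By Cauchy--Schwarz,
\begin{equation}\label{dual}
|\langle\partial_s^1w,z\rangle|\le\|w\|\,\cN_i(z).
\end{equation}

\begin{lemma}\label{hits}
For all $z$ and $i$ the following hold.
\begin{itemize}
\item[(a)] $\cN_i(C_\cQ z)^2$ and $\cN_i(\Phi_sz)^2$ are $O(X^{-40}\Inf(z))$.
\item[(b)] $\cN_i(T^*E_sz)^2\ll X^{-40}\Inf(z)$.
\item[(c)] If $i$ is an upper type, then $\cN_i(TB_-v)^2\le K^{-\ell}\Inf(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Cauchy--Schwarz in $j$ with weights $|c_j|$, whose sum is $O(X^2)$, and translate $u$. The step of the translation is coprime to $p$. So the condition on $\omega_p$ confines $j$ to one class modulo $p$. On this class $\sum|c_j|\ll X^2(1/p+1/U)\ll X^{-46}$.

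(b) The left side is at most
\[
\sum_{u,d}\frac1d\sum_{p\nmid d}\EE\,1_{\omega_p\equiv u-d}\,|\Delta_pE_sz(u,d)|^2 .
\]
The last factor does not change as $p_s$ varies in its block. The indicator confines $p_s$ to one class modulo $p$, which has relative weight $O(Y^22^{-Y})$ in the block.

(c) The coefficients of $B_-$ involve only the lower primes, so $B_-$ commutes with $\Delta_p$ for $p\in\cP_i$. As $B_-$ is a mean,
\[
|\Delta_pB_-v(u,d)|^2\le\sum_a|\Delta_pSv(u,da)|^2\prod_{p'\mid a}1_{\omega_{p'}\equiv u}.
\]
Taking the expectation in the $\omega_{p'}$ replaces the product by $1/a$. Hence
\[
\cN_i(TB_-v)^2\le\sum_{u,t}\frac1t\sum_{p\in\cP_i,\ p\nmid t}\EE\,|\Delta_pSv(u,t)|^2\,1_{\omega_p\equiv u+t/a},
\]
where $t$ is a $\Sigma_-$-list with distinct entries and $a$ is the product of its extra entries.

Since $Sv$ is symmetric, we may average the indicator over the $(K+1)^\ell$ ways of forming $a$ from one entry of each lower type. These $a$ are distinct positive integers smaller than $p$. So the numbers $t/a$ are distinct modulo $p$, and at most one of the indicators is nonzero. Finally, $\Inf(Sv)\le\Inf(v)$.
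\end{proof}

Let $w$ be a proper vector arising in our argument, with $\|w\|\le n^{O(1)}$. Then
\begin{equation}\label{small}
\|\partial^1_{s'}w\|\le n^{O(1)},\qquad C_\cQ\partial^1_{s'}w\approx0,\qquad\Phi_s\partial^1_{s'}w\approx0,\qquad E_sT\partial^1_{s'}w\approx0 .
\end{equation}
For instance, if $z=E_sT\partial^1_{s'}w$, then \eqref{dual} and Lemmas~\ref{inf} and \ref{hits}(b) give
\[
\|z\|^2=\langle\partial^1_{s'}w,T^*E_sz\rangle\ll\|w\|X^{-20}\big(Y^{7/2}\|z\|+2^{-Y^5}\big).
\]
The other three statements follow in the same way from $\cN_i^2\le\Inf$ and Lemma~\ref{hits}(a).

Now we compare $R_s$ with $R_s^0$. For proper $z$ put $\tilde z(u,tp)=z(u,t)$, so that $\|\tilde z\|^2=L_i\|z\|^2$. When $p\nmid t$,
\[
(\partial_s^*z-\tilde z)(u,tp)=\Delta_pz(u,t)\big|_{\omega_p=u}-\Delta_pz(u,t).
\]
Including the terms with $p\mid t$, we obtain
\[
\|\partial_s^*z-\tilde z\|^2\ll\cN_i(z)^2+2^{-Y}\big(\Inf(z)+K\|z\|^2\big).
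\]
Take $z=C_\cQ\partial_s1_\cQ w$. The right side is negligible by \eqref{small} and Lemmas~\ref{inf} and \ref{hits}(a). Also $z\approx C_\cQ\partial_s^01_\cQ w$ by \eqref{small}. Summing over the blocks, we find $R_sw\approx R_s^0w$. Applying this to one factor of $\cF$ at a time, and using $\|1-R_s^0\|\le1$, we get
\begin{equation}\label{ideal}
\cF TB_-v\approx\cF^0TB_-v .
\end{equation}

\subsection*{Constant slots}
Let $\Lambda=\prod_iL_i\ll(\log n)^{2\ell}$. Write
\[
B_-v=w_-^0+w_-^1,\qquad B_+v'=w_+^0+w_+^1,
\]
where $w_\pm^0$ is obtained by replacing every $\partial_s$ in $B_\pm$ by $\partial_s^0$. Then $\|w^0_\pm\|\le\Lambda$. The operators attached to different extra slots commute. So, by telescoping and \eqref{contr}, $w_\pm^1$ is a sum of $\ell$ terms $\partial_s^1w$, with $s$ an extra slot of $\Sigma_\pm$, $w$ proper and $\|w\|\le\Lambda$.

Let $\Pi_-$ and $\Pi_+$ be the products of the $1-E_s$ over the lower and the upper slots of $\Sigma_0$, respectively. We claim that
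\begin{equation}\label{const}
\|\Pi_\pm w_\pm^0\|\le\Lambda K^{-\ell/2}.
\end{equation}
Indeed, $\partial_s^0=\partial_s^0E_s$, and therefore
\[
\|\Pi_-w_-^0\|\le\Lambda\Big\|\Pi_-\Big(\prod_{s\text{ extra}}E_s\Big)\kappa_-Sv\Big\| .
\]
Letting any one slot of each lower type play the role of the extra slot gives $(K+1)^\ell$ mutually orthogonal projections. The vector $\kappa_-Sv$ is symmetric and has norm at most $1$, so its images under them have equal norms. This proves \eqref{const} for the lower sign. The upper sign is identical.

For a set $I$ of slots write $E_I=\prod_{s\in I}E_s$.

\begin{lemma}\label{bil}
Let $s_0\in\Sigma_0$ be a lower slot, let $I\subset\Sigma_0$ be a set of upper slots, and let $s\in I$. For each vector $z$ arising in our argument with $\|z\|\le n^{O(1)}$,
\[
(1-\Phi_s)E_ITE_{s_0}z\approx0 .
\]
\end{lemma}

\begin{proof}
\emph{Case I.} The operators in question preserve $\omega$, the blocks of all entries, and the entries outside $I\cup\{s_0\}$. Fix these, and let $t_0$ be the product of the fixed entries. Let $p\in(P_0,2P_0]$ be the entry in $s_0$. Let $b$ be the product of the entries $p_{s'}\in(P_{s'},2P_{s'}]$, $s'\in I$, so that $b\le P'=\prod_{s'\in I}2P_{s'}$. Under the normalized weights, $p$ has point masses at most $n/P_0$, and $b$ has point masses at most $n^{O(K)}/P'$.

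The vector $E_{s_0}z$ does not depend on $p$. Averaging it over the lists with the same product $b$ gives a function $z_1(u,b)$ of no larger norm, and
\[
E_ITE_{s_0}z(u,p)=\EE_b\,\Gamma(u-t_0pb,\,t_0pb)\,z_1(u-t_0pb,\,b).
\]
Split the block of $p$ into $O(2^KX^{1/3})$ cells, using classes modulo $q$ and intervals of length $P_0X^{-1/3}$. By \eqref{caseI} and \eqref{GI}, freezing $p$ within a cell in the second argument of $\Gamma$ costs $O(2^KX^{-1/3})$. We may then absorb $\Gamma$ into $z_1$.

Take the Fourier transform in $u$, with dual variable $\Theta$, and put $\zeta=t_0\Theta$. On each cell we have the map $\widehat z_1\mapsto\EE_b\,\widehat z_1(b)e(\zeta pb)$. It is followed by multiplication by $1-\phi_\cQ(\zeta pb'/p'_s)$, where $b'$ and $p'_s$ refer to the output list and $\cQ$ is the block of slot $s$. By Dirichlet's theorem there is a reduced fraction $a'/q'$ with
\[
q'\le\frac{2P_0P'}X,\qquad\Big|\zeta-\frac{a'}{q'}\Big|\le\frac X{2q'P_0P'} .
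\]
If $q'>X$, the first map has norm at most $n^{O(K)}X^{-1/2}$, by \eqref{vin}. If $q'\le X$, then $\delta(\zeta pb'/p'_s)\le X/P_s$, and the multiplier is $O(X^{-2})$ by \eqref{phi}. Summing the squared norms over the cells, we find that $(1-\Phi_s)E_ITE_{s_0}$ has norm at most $n^{O(K)}X^{-1/3}$.

\emph{Case II.} It suffices to show that $z'=E_sTE_{s_0}z$ is negligible. We have $\|z'\|^2=\langle TE_{s_0}z,z'\rangle$. Let $p$ and $p'$ be the entries in $s_0$ and $s$. Fix their blocks and the other entries, whose product we call $t_0$.

Expand $E_{s_0}z$ and $z'$ in the characters $e(\vartheta\xi)$. Denote by $\alpha(\xi,p')$ and $\alpha'(\xi,p)$ the norms in $(u,\omega)$ of their coefficients. By \eqref{GII}, the corresponding part of the inner product is at most
\[
\EE_{p,p'}\sum_\xi\alpha(\xi,p')\,\alpha'(\xi',p),\qquad\xi'=\xi+\frac1{t_0pp'} .
\]
Consider first the terms in which $p'$ divides the denominator of $\xi'$. Since $z'$ is simple, each pair $(\xi',p)$ allows at most $Y^4$ values of $p'$. In the remaining terms, $t_0pp'\xi+1=t_0pp'\xi'$ is $p'$-adically divisible by $p'$. Given $(\xi,p')$, this determines $p$ modulo $p'$, and hence determines $p$, because $p<p'$.

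Each prime has relative weight $O(Y^22^{-Y})$ in its block. Applying Cauchy--Schwarz to the two kinds of terms gives $\|z'\|\ll Y^32^{-Y/2}\|z\|$.
\end{proof}

\subsection*{Proof of \eqref{key}}
Put
\[
z_*=T(B_-v-\Pi_-w_-^0)=Tw_-^1+T(1-\Pi_-)w_-^0 ,
\]
so that $\|z_*\|\ll\Lambda$. The operator $1-\Pi_-$ is a sum of $K\ell$ terms, each equal to some $E_{s_0}$ times a projection. By Lemma~\ref{bil} and the last statement of \eqref{small}, we have $\Phi_sE_Iz_*\approx E_Iz_*$ for every set $I$ of upper slots and every $s\in I$.

By induction on $|I|$, the product of the $R_s^0$ over $s\in I$ maps $z_*$ to $E_Iz_*$, up to a negligible error. Expanding $\cF^0$ and $\Pi_+$ into $2^{K\ell}$ terms, we conclude that $\cF^0z_*\approx\Pi_+z_*$. Hence, up to a negligible error, \eqref{const} gives
\begin{equation}\label{vac}
\langle\cF^0TB_-v,w_+^0\rangle=\langle\cF^0T\Pi_-w_-^0,w_+^0\rangle+\langle z_*,\Pi_+w_+^0\rangle\ll\Lambda^2K^{-\ell/2}.
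\end{equation}

On the other hand, $R_s^0w_+^1\approx0$ for every $s$, by \eqref{small}. So $(\cF^0)^*w_+^1\approx w_+^1$. Again up to a negligible error, \eqref{dual} and Lemmas~\ref{inf} and \ref{hits}(c) give
\begin{equation}\label{mem}
\langle\cF^0TB_-v,w_+^1\rangle=\langle TB_-v,w_+^1\rangle\ll\Lambda\,Y^{7/2}K^{-\ell/2}.
\end{equation}

By \eqref{ideal}, $\langle Mv,v'\rangle$ differs negligibly from the sum of \eqref{vac} and \eqref{mem}. Since $\Lambda=Y^{o(1)}$, it is at most $Y^4K^{-\ell/2}=\eta$ in absolute value for large $n$. This proves \eqref{key}, and therefore Lemma~\ref{minor}, Proposition~\ref{corr} and Theorem~\ref{main}.

\end{document}
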